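# Ruin with risky investments for arbitrary claims and arbitrary Lévy returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the ruin probability in the Sparre Andersen model with investment in a geometric Lévy asset. We assume no Cramér root, no power moment of the claims and no regularity of any tail. Under a condition on the discount factors alone, we also obtain exact asymptotics for every claim law with a logarithmic moment. The results cover the non-life, annuity and mixed models. They rest on a general fact about the equation $R\overset d=Q+MR$ with nonnegative coefficients: if $P(M>1)>0$, the tail of the perpetuity is always comparable to the tail of its largest term.

## 1. Introduction

### 1.1 The model

Let $V$ be a Lévy process, the log-price of the asset. Let $0=T_0<T_1<\dots$ be a renewal sequence with generic increment $T$, and let $\xi_1,\xi_2,\dots$ be i.i.d. copies of a real random variable $\xi$. These three objects are independent. A positive $\xi_n$ is a loss, and $c\in\mathbb R$ is the premium rate. The non-life model of [5] is $c>0$, $\xi>0$, and the annuity model is $c<0$, $\xi<0$. Put
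$$D_t=e^{-V_t},\qquad A_n=D_{T_n},\qquad Y_t=\sum_{n\ge1:\,T_n\le t}A_n\xi_n-c\int_0^tD_s\,ds,\qquad R=\sup_{t\ge0}Y_t .$$
The reserve with initial capital $u>0$ is $e^{V_t}(u-Y_t)$. The probability $\Psi(u)$ that it ever becomes nonpositive satisfies
$$P(R>u)\le\Psi(u)\le P(R\ge u).$$

Our standing assumption is
$$0<EV_1\le\infty,\qquad P(V_1<0)>0,\qquad ET<\infty,\qquad E\log^+|\xi|<\infty. \tag{A}$$
By the strong law, $\sum A_n(1+|\xi_n|)$ and $\int_0^\infty D_s\,ds$ are then finite. We call the model *nondegenerate* if $\Psi(u)>0$ for all $u$. Proposition 6 gives criteria for this.

Let $H(q)=\log ED_1^q$ and $\beta=\sup\{q\ge0:H(q)\le0\}$. Then $0\le\beta<\infty$ and $H(\beta)\le0$. Both $\beta=0$ and $H(\beta)<0$ are allowed.

### 1.2 Previous results

Eberlein, Kabanov and Schmidt [5] proved $\Psi(u)\asymp u^{-\beta}$ in the non-life model. They assume that $\beta>0$ is a root of $H$ interior to its domain, that $E|\xi|^\beta<\infty$, and that $T$ has an exponential moment. Such bounds were extended to the annuity and mixed models in [11, 12]. Promyslov [17] proved that $u^\beta\Psi(u)$ converges in the non-lattice non-life case. He lists the annuity model, the mixed model and heavier claims as further problems.

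For heavier claims, asymptotics are known in special classes. The paper [19] treats long-tailed, dominatedly varying claims that strictly dominate the financial risk. The papers [6, 18] treat regularly varying claims, including the critical index, for Poisson arrivals and Brownian log-prices.

The theory of $R\overset d=Q+MR$ is divided into regimes in the same way:

- the Cramér case (Kesten [13], Goldie [7]);
- a dominant regularly varying $Q$ (Grincevičius [9], Grey [8]);
- the boundary between these two (Damek and Kołodziejek [3]);
- an infinite tilted mean, or convolution-equivalent tails (Kevei [14], Li and Tang [16], Damek and Dyszewski [2]);
- subexponential logarithms (Dyszewski [4]).

For the functional $\int_0^\infty D_s\,ds$ see [1, 20]. Without regularity assumptions, the tail estimates I know of are on the logarithmic scale, as in Lehtomaa [15].

### 1.3 New results

We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$ for $u\ge1$. Define
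$$p(u)=P\Big(\sup_{t\ge0}D_t>u\Big),\qquad G(u)=P\Big(\sup_{n\ge1}A_n(1\vee\xi_n)>u\Big).$$
Thus $p(u)$ is the probability that the price ever falls below $1/u$.

**Theorem 1 (order of magnitude).** *In every nondegenerate model satisfying* (A), *$\Psi\asymp G$. If also $EV_1<\infty$, then*
$$\Psi(u)\asymp\Lambda(u):=p(u)+\int_1^\infty p(u/v)\,P(\xi>v)\,\frac{dv}v .$$

The function $\Lambda$ involves neither $c$ nor the law of $T$.

For exact asymptotics, put
$$\Phi(u)=\sum_{n\ge1}P(A_n\xi_n>u),\qquad \bar U(u)=\sum_{n\ge1}P(A_n>u),\qquad F=\Phi+\bar U .$$
We write $f\approx\Phi+\kappa\bar U$ if, for each $\varepsilon\in(0,1)$ and all large $u$,
$$(1-\varepsilon)\Phi((1+\varepsilon)u)+(\kappa-\varepsilon)\bar U(u)\le f(u)\le(1+\varepsilon)\Phi((1-\varepsilon)u)+(\kappa+\varepsilon)\bar U(u).$$
The dilations of $u$ allow for atoms. A nonincreasing function $f$ is *consistently varying* if $\lim_{\varepsilon\downarrow0}\limsup_{u\to\infty}f((1-\varepsilon)u)/f(u)=1$. Let $R^{(r)}$ denote $R$ in the model whose first claim arrives at the fixed time $r$.

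**Theorem 2 (exact asymptotics).** *Assume* (A) *and one of the following.*

(i) *$\bar U$ is finite and $\bar U=o(\Phi)$.*

(ii) *$\beta>0$ and $\bar U$ is regularly varying with index $-\beta$. In addition, $H(\beta)=0$, or $T$ is exponential, or $c=0$.*

(iii) *$\beta>0$, $H(\beta)<0$, and $-V_1$ is convolution equivalent with index $\beta$. That is, $P(D_1>u)$ is regularly varying with index $-\beta$ and $P(D_2>u)\sim2e^{H(\beta)}P(D_1>u)$.*

*Then $\Psi\approx\Phi+\kappa\bar U$. Here $\kappa=0$ if* (i) *holds. Otherwise $\kappa$ is the finite number*
$$\kappa=E\big[(\xi+R)_+^\beta-\xi_+^\beta-R^\beta\big]-c\beta\int E\big[(R^{(r)})^{\beta-1};R^{(r)}>0\big]\,\pi(dr), \tag{1}$$
*where $\xi$ and $R$ are independent and the last term is absent if $c=0$. In case* (ii), *$\pi(dr)=P(T>r)\,dr$. In case* (iii), *$\pi$ is given by* (12).

*If the model is nondegenerate and $F$ is consistently varying, then*
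$$\Psi(u)\sim\Phi(u)+\kappa\bar U(u).$$
*The function $F$ is consistently varying, whatever the claim law, if $V_T$ has no atoms and* (ii) *or* (iii) *holds. It is also consistently varying if $P(\xi>u)$ is.*

Conditions (ii) and (iii) do not involve the claims. Condition (iii) covers, for example, normal inverse Gaussian log-prices with $H(\beta)<0$.

The same method gives a general theorem on perpetuities.

**Theorem 3.** *Let $(M_n,Q_n)$ be i.i.d. copies of an arbitrarily dependent pair $(M,Q)$ with $M>0$, $Q\ge0$, $P(M>1)>0$ and $P(Q>0)>0$. Put $A_n=M_1\cdots M_n$ and suppose $R=\sum_{n\ge1}A_{n-1}Q_n<\infty$ a.s.*

(a) *With no further assumption, $P(R>u)\asymp P(\sup_nA_{n-1}Q_n>u)$.*

(b) *Let $\Phi(u)=\sum_{n\ge1}P(A_{n-1}Q_n>u)$ and define $\bar U,F$ as above. Suppose that $\bar U$ is finite and one of the following holds:*

- *$\bar U=o(\Phi)$;*
- *$\bar U$ is regularly varying with index $-\beta<0$, and either $EM^\beta=1$ or $M$ and $Q$ are independent.*

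*Then $P(R>\cdot)\approx\Phi+\kappa\bar U$. Here $\kappa=0$ if $\bar U=o(\Phi)$. Otherwise $\kappa=E[(Q+MR)^\beta-Q^\beta-(MR)^\beta]$, with $R$ independent of $(M,Q)$, and this number is finite. If $F$ is consistently varying, $\approx$ can be replaced by $\sim$.*

For such coefficients, part (b) puts the regimes of [3, 7, 8, 9, 13] into a single formula and assumes no regularity of the tail of $Q$. Part (a) fails without $P(M>1)>0$, as one sees by taking $Q=1$ and $M$ uniform on $(0,1)$.

We return to the ruin problem. The message of [5] is that the price process governs ruin. The next corollary establishes this for every Lévy process allowed by (A).

**Corollary 4.** *Assume* (A), *nondegeneracy, and $E\xi_+^q<\infty$ for some $q>\beta$. Then $\Psi\asymp p$.*

In the Cramér case we obtain a necessary and sufficient condition for the power law, and the asymptotics when it fails.

**Corollary 5.** *Assume* (A) *and nondegeneracy. Suppose that $\beta>0$, $H(\beta)=0$, $H'(\beta-)<\infty$, and $V_T$ is non-arithmetic.*

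(a) *If $E\xi_+^\beta<\infty$, then $u^\beta\Psi(u)\to(\kappa+E\xi_+^\beta)/(\beta H'(\beta-)ET)\in(0,\infty)$.*

(b) *If $E\xi_+^\beta=\infty$, then $u^\beta\Psi(u)\to\infty$. If moreover $V_T$ has no atoms, then $\Psi\sim\Phi$.*

For example, let $V$ be a Brownian motion with drift $\mu>0$ and variance $\sigma^2$, so that $\beta=2\mu/\sigma^2$. Let claims arrive at Poisson rate $\lambda$. The potential density of $-V$ is $\mu^{-1}e^{-\beta y_+}$. Hence, for every claim law with $E\xi_+^\beta=\infty$ and $E\log^+|\xi|<\infty$,
$$\Psi(u)\sim\frac\lambda\mu\,E\Big[\frac1\beta\Big(1\wedge\frac{\xi_+}u\Big)^\beta+\log^+\frac{\xi_+}u\Big].$$

Finally, we characterize nondegeneracy completely in the non-life model. Sufficient conditions appear in [5, 11].

**Proposition 6.** *Assume* (A). *The model is nondegenerate if $\xi$ is unbounded above. It is also nondegenerate if $V_1$ is unbounded below and either $c<0$ or $P(\xi>0)>0$.*

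*If $V_1$ is bounded below, then $V_t=J_t-bt$ with $b>0$ and $J$ a driftless subordinator. In this case the non-life model is nondegenerate if*
$$\operatorname{ess\,sup}\xi>\frac cb\big(1-e^{-b\operatorname{ess\,inf}T}\big),$$
*and otherwise $\Psi(u)=0$ for all $u>0$.*

**Scope.** Outside (i)–(iii) we obtain only the order of $\Psi$. Like Goldie's constant, $\kappa$ is expressed through the law of $R$.

**Sources of the method.** Lemma 7 is a stopping-time argument in the style of Hoffmann-Jørgensen [10]. The telescoping identities descend from Goldie [7]. Smooth test functions and the difference $\Delta$ below are used as in [3]. The new element is that errors are controlled by Lemma 7 and by the inequality $p(av)\ge p(a)p(v)$, in place of moment estimates.

Throughout, $C$ denotes a finite constant that may change from line to line. It may depend on the model and on the test function.

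## 2. Sums and maxima

In this section $(M_n,Q_n)$ are i.i.d. with $M>0$, $Q\ge0$ and $P(M>1)>0$. Define $A_n,\Phi,\bar U,F$ as in Theorem 3, and put
$$X_n=\max(A_n,A_{n-1}Q_n),\qquad \Sigma=\sum_{n\ge1}X_n,\qquad G(u)=P(\sup_nX_n>u).$$
We assume $\Sigma<\infty$ a.s. The choice $M_n=A_n/A_{n-1}$, $Q_n=M_n(\xi_n)_+$ gives the functions $G,\Phi,\bar U$ of the ruin problem.

Choose $a>1$ with $P(M\ge a)>0$. Conditioning on the first step gives $f(au)\ge P(M\ge a)f(u)$ for $f=G,\Phi,\bar U$. So $G>0$, and these functions are *doubling*: for some $d$,
$$f(u/K)\le CK^df(u)\qquad(u>0,\ K\ge1).$$
We use this without further comment.

Let $U=\sum_{n\ge1}P(A_n\in\cdot)$. The walk $\log A_n$ is transient. The strong Markov property at the first visit of $A_n$ to $(v,ev]$ therefore gives
$$U((v,ev])\le C\,P\Big(\sup_{n\ge1}A_n>v\Big)\qquad(v>0). \tag{2}$$

**Lemma 7.** *Put $\Sigma(v)=\sum_nX_n1_{\{X_n\le v\}}$ and $N(v)=\#\{n:A_n\le v<X_n\}$. There is $\theta>0$ such that for all $v>0$ and $K\ge1$:*

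(a) $P(\Sigma(v)>Kv)\le Ce^{-\theta K}P(\Sigma>v)$;

(b) $P(\Sigma>v)\le CG(v)$;

(c) $EN(v)\le CG(v)$.

*Proof.* Choose an integer $n_0\ge1$ with $P(\Sigma>n_0)\le1/2$. After a finite stopping time $\sigma$ we have $\sum_{n>\sigma}X_n=A_\sigma\Sigma'$, where $\Sigma'$ is a copy of $\Sigma$ independent of the past. If $A_\sigma\le v$, this remainder exceeds $n_0v$ with conditional probability at most $1/2$.

(a) For $j\ge0$, let $\sigma_j$ be the first index at which the partial sums of $\Sigma(v)$ exceed $(1+j(n_0+1))v$. The term with index $\sigma_j$ is counted in $\Sigma(v)$. Hence $A_{\sigma_j}\le X_{\sigma_j}\le v$, and the overshoot is at most $v$. So $\sigma_{j+1}<\infty$ requires the remainder after $\sigma_j$ to exceed $n_0v$. It follows that $P(\sigma_j<\infty)\le2^{-j}P(\Sigma>v)$, which gives (a).

(b) By (a), $P(\Sigma>Kv)\le G(v)+Ce^{-\theta K}P(\Sigma>v)$. The ratio $r(v)=P(\Sigma>v)/G(v)$ therefore satisfies
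$$r(Kv)\le CK^d+CK^de^{-\theta K}r(v).$$
Fix $K>1$ so large that the coefficient of $r(v)$ is at most $1/2$. Since $r\le1/G(K)$ on $(0,K]$, iteration shows that $r$ is bounded.

(c) At an index counted by $N(v)$ we have $A_n\le v$. If $n_0$ further indices are counted, the remainder exceeds $n_0v$. Thus $P(N(v)>jn_0)\le2^{-j}G(v)$. Sum over $j$. ∎

Clearly $G\le F$, and (c) gives $\Phi\le\bar U+CG$. If $\bar U$ is regularly varying with negative index, then $\bar U(u)\le CU((u,eu])\le CG(u)$ for large $u$, by (2). Hence, for finite $\bar U$,
$$F\asymp G\quad\text{if }\bar U=o(\Phi)\text{ or }\bar U\text{ is regularly varying with negative index.} \tag{3}$$

Suppose now that $\bar U$ is regularly varying with index $-\beta<0$. Put $m(da)=\beta a^{-\beta-1}da$ on $(0,\infty)$. For $\varepsilon>0$ and bounded, a.e. continuous $g$, weak convergence gives
$$\frac1{\bar U(u)}\int_{(\varepsilon u,\infty)}g(a/u)\,U(da)\to\int_\varepsilon^\infty g\,dm. \tag{4}$$
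If also $EM^\beta=1$, then for every $\eta>0$,
$$\lim_{\varepsilon\downarrow0}\lim_{u\to\infty}\frac1{\bar U(u)}\sum_{n\ge1}P(A_{n-1}\le\varepsilon u,\ A_n>\eta u)=0. \tag{5}$$
Indeed, for $\varepsilon u\ge1$ the sum equals $\bar U(\eta u)-\int_{(\varepsilon u,\infty)}P(aM>\eta u)U(da)$. By (4), the double limit is $\eta^{-\beta}(1-EM^\beta)$.

A *test function* is a nondecreasing $h\in C^1(\mathbb R)$ with $h=0$ on $(-\infty,1/2]$ and $h=1$ on $[2,\infty)$. Put
$$\Delta(x,y)=h(x+y)-h(x)-h(y),\qquad \Phi_h(u)=\sum_nEh(A_{n-1}Q_n/u).$$
Since $h$ is bounded and Lipschitz,
$$|\Delta(x,y)|\le C\min(1,|x|,|y|)\,1_{\{x\vee y>1/4\}}. \tag{6}$$
Writing $m(h)=\int h\,dm$, we have
$$\int h(ax)\,m(da)=x_+^\beta m(h)\quad(x\in\mathbb R),\qquad\int ah'(ax)\,m(da)=\beta x^{\beta-1}m(h)\quad(x>0). \tag{7}$$

**Lemma 8.** *Suppose a random variable $R$ satisfies, for every test function $h$,*
$$Eh(R/u)=\Phi_h(u)+\kappa\,m(h)\bar U(u)+o(F(u)), \tag{8}$$
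*where the middle term is absent if $\kappa=0$. Then every $f$ with $P(R>u)\le f(u)\le P(R\ge u)$ satisfies $f\approx\Phi+\kappa\bar U$. If also $f\asymp F$ and $F$ is consistently varying, then $f\sim\Phi+\kappa\bar U$.*

*Proof.* For the upper bound take $1_{[1,\infty)}\le h\le1_{(1-\eta,\infty)}$. For the lower bound take $1_{(1+\eta,\infty)}\le h\le1_{(1,\infty)}$. In both cases $m(h)\to1$ as $\eta\to0$, and doubling absorbs the error $o(F)$. The last assertion follows because $\Phi((1-\varepsilon)u)-\Phi((1+\varepsilon)u)$ is at most the same difference for $F$. ∎

## 3. Proof of Theorem 3

Choose $q>0$ with $P(Q>q)>0$. Since $R<\infty$, the series $\sum(1\wedge A_{n-1})1_{\{Q_n>q\}}$ converges. Lévy's conditional Borel–Cantelli lemma gives $\sum(1\wedge A_{n-1})<\infty$. So $\Sigma<\infty$, and Section 2 applies.

**(a)** Let $Z=\sup_nA_{n-1}Q_n$. Then $P(Z>1)>0$, and the strong Markov property gives
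$$P(Z>u)\ge P\Big(\sup_{n\ge1}A_n>u\Big)P(Z>1).$$
Hence $G(u)\le CP(Z>u)$. Since $Z\le R\le\Sigma$, Lemma 7(b) finishes the proof.

**(b)** Write $\sum_{k>n}A_{k-1}Q_k=A_nR_n$. Then $R_n$ is a copy of $R$ independent of the first $n$ pairs. Telescoping gives
$$h(R/u)=\sum_nh(A_{n-1}Q_n/u)+\sum_n\Delta_n,\qquad \Delta_n=\Delta(A_{n-1}Q_n/u,\ A_nR_n/u).$$
We claim that
$$\lim_{\varepsilon\downarrow0}\limsup_{u\to\infty}\frac1{F(u)}\sum_nE\big[|\Delta_n|;A_{n-1}\le\varepsilon u\big]=0. \tag{9}$$
Fix $0<\eta\le\gamma<1/4$ and divide the terms into three classes.

*Terms with $A_n>\eta u$.* Their total is at most $C\bar U(\eta u)$, which is $o(F(u))$ if $\bar U=o(\Phi)$. In the regularly varying case with $EM^\beta=1$, they are negligible by (5). If $M$ and $Q$ are independent, (6) bounds their total by $CE[1\wedge\varepsilon Q]\,\bar U(\eta u)$. In each case their contribution to (9) is zero.

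*Terms with $A_n\le\eta u$ and $A_{n-1}Q_n>\gamma u$.* By (6), their total is at most $CE[1\wedge\eta R]\,\Phi(\gamma u)$.

*The remaining terms.* These have $X_n\le\gamma u$. By (6) and Lemma 7, their total is at most
$$\begin{aligned}\frac Cu E[\Sigma(\gamma u);\Sigma>u/4]&\le C\sqrt\gamma\,P(\Sigma>u/4)+\frac CuE\big(\Sigma(\gamma u)-\sqrt\gamma\,u\big)_+\\&\le C\big(\sqrt\gamma+\gamma^{-d}e^{-\theta/\sqrt\gamma}\big)G(u).\end{aligned}$$
Letting $\eta\to0$ and then $\gamma\to0$ proves (9).

Put $g(a)=E\Delta(aQ,aMR)$ and $g^*(a)=E|\Delta(aQ,aMR)|$, with $R$ independent of $(M,Q)$. Both functions are bounded and continuous. For $\varepsilon u\ge1$, the terms with $A_{n-1}>\varepsilon u$ contribute $\int_{(\varepsilon u,\infty)}g(a/u)U(da)$ to $\sum_nE\Delta_n$. If $\bar U=o(\Phi)$, this is $o(F)$, so (8) holds with $\kappa=0$.

Otherwise $F/\bar U$ is bounded along some sequence $u_j\to\infty$. Applying (4) to $g^*$ along this sequence and using (9), we get $\int g^*dm<\infty$. Then (4) and (9) give
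$$\sum_nE\Delta_n=\bar U(u)\int g\,dm+o(F(u)).$$
By Fubini's theorem and (7), $\int g\,dm=\kappa m(h)$ with $\kappa$ finite. So (8) holds. Now apply Lemma 8, noting that $P(R>\cdot)\asymp F$ by part (a) and (3). ∎

## 4. Proof of Theorem 1

From now on we work in the ruin model under (A). Put
$$M=A_1,\qquad\Sigma=\sum_{n\ge1}A_n(1\vee\xi_n),\qquad I=\int_0^\infty D_t\,dt,\qquad W=\int_0^\infty P(D_t\in\cdot)\,dt.$$
Define $R_n$ by $A_nR_n=\sup_{t\ge T_n}(Y_t-Y_{T_n})$. It is a copy of $R$, independent of the past at time $T_n$. Also put
$$\ell(a)=E[1\wedge a|\xi|],\qquad L(\varepsilon)=\sum_{j\ge0}\ell(\varepsilon e^{-j}).$$
Since $E\log^+|\xi|<\infty$, $L$ is finite and $L(\varepsilon)\to0$ as $\varepsilon\to0$.

### 4.1 Basic estimates

The expected number of points $T_n$ in an interval of length one is bounded. Since $ET<\infty$, it follows that
$$\begin{aligned}\zeta(r)&:=\sup_tP\big(t\text{ lies in an interval }[T_{n-1},T_n]\text{ of length}>r\big)\\&\le C\sum_{k\ge0}P(T\ge r\vee k)\to0\qquad(r\to\infty).\end{aligned}$$
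For a stopping time $\tau$ of $V$, let $\nu=\min\{n\ge1:T_n\ge\tau\}$ and
$$E_\tau=\{\tau<\infty,\ T_\nu\le\tau+r_0,\ \delta\le D_t/D_\tau\le1/\delta\text{ for }t\in[\tau,T_\nu]\}.$$
By independence and the strong Markov property, we can fix $r_0$ and $\delta>0$ such that, for every $\tau$,
$$P(E_\tau\mid\mathcal F^V_\tau)\ge3/4\quad\text{on }\{\tau<\infty\}. \tag{10}$$

**Lemma 9.** *The following hold for all $a,v>0$.*

(a) *The function $p$ is positive and doubling, and $p(a)p(v)\le p(av)$. Moreover, $p(v)\le CP(\sup_{n\ge1}A_n>v)\le CG(v)$ and $p(a)G(v)\le CG(av)$.*

(b) $U((v,ev])+W((v,ev])\le Cp(v)$.

(c) *$P(I>v)\le Cp(v)$ and $P(R>v)+\sup_rP(R^{(r)}>v)\le CG(v)$.*

(d) $W((v,\infty))\le\sum_{j\ge0}P(\sup_{[j,j+1]}D>v)\le C\bar U(v)$.

*Proof.* (a) For $a\ge1$, the strong Markov property at the first passage of $D$ above $a$ gives $p(a)p(v)\le p(av)$. For $a<1$ this inequality follows from monotonicity. Since $P(V_1<0)>0$, we have $p(a)>0$ for some $a>1$. So $p$ is positive and doubling.

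Applying (10) at the first passage above $2v/\delta$ gives $P(\sup_{n\ge1}A_n>v)\ge\frac34p(2v/\delta)\ge p(v)/C$. In particular $P(M>1)>0$, so Section 2 applies. Finally, the strong Markov property gives $P(\sup_{n\ge1}A_n>a)G(v)\le G(av)$.

(b) For $U$ use (2). The same argument applies to $W$, since $V$ is transient.

(c) Apply Lemma 7(b) to the pairs $(D_n/D_{n-1},\ \sup_{[n-1,n]}D/D_{n-1})$. For them $X_n=\sup_{[n-1,n]}D$, which is summable by the strong law. This gives the bound for $I$. The bound for $R$ follows from $R\le\Sigma+|c|I$.

Next, $R^{(r)}\le|c|I+D_r\Sigma^*$, where $\Sigma^*$ is independent of $D_r$ and distributed as $\Sigma/A_1$. Use (10) in the original model with $\tau=r$, and keep only the terms $n\ge\nu$ of $\Sigma$. This gives
$$\tfrac34P(D_r\Sigma^*>v)\le P(\Sigma>\delta v)\le CG(v).$$

(d) The first inequality is clear. For the second, apply (10) to $\tau=\inf\{t\in[j,j+1]:D_t>v\}$. On $E_\tau$ there is an $n\ge1$ with $T_n\in[j,j+1+r_0]$ and $A_n\ge\delta v$. Each $n$ serves at most $r_0+2$ values of $j$. Sum over $j$. ∎

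The following consequence replaces moment estimates. Let $\mu\in\{U,W\}$ and $f\in\{p,G\}$, and let $\psi\ge0$ be nondecreasing. For all $u,\varepsilon>0$,
$$\int_{(0,\varepsilon u]}\psi(a/u)f(u/a)\,\mu(da)\le Cf(u)\sum_{j\ge0}\psi(\varepsilon e^{-j}). \tag{11}$$
To see this, consider the interval $(\varepsilon ue^{-j-1},\varepsilon ue^{-j}]$. Its $\mu$-mass is at most $Cp(\varepsilon ue^{-j-1})$, and on it $f(u/a)\le f(e^j/\varepsilon)$. By Lemma 9(a), the product of these two bounds is at most $Cf(u/e)\le Cf(u)$.

### 4.2 The proof

Lemma 9(c) gives $\Psi\le CG$. Assume nondegeneracy, so that $R$ is unbounded. Let $u\ge1$.

**Step 1: $p\le C\Psi$.** Let $\tau=\inf\{t:D_t>u\}$. On $\{T_k<\tau<\infty\}$ we have $A_k\le u$, and $D$ exceeds $u$ after $T_k$. By Markov's inequality and (11),
$$P\Big(\tau<\infty,\ \sum_{k\ge1:\,T_k<\tau}A_k|\xi_k|>Ku\Big)\le\int_{(0,u]}\ell\Big(\frac a{Ku}\Big)p(u/a)\,U(da)\le CL(1/K)\,p(u).$$
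Similarly,
$$E\Big[\int_0^\tau D_t\,dt;\ \tau<\infty\Big]\le\int_{(0,u]}a\,p(u/a)\,W(da)\le Cu\,p(u).$$
Combine these bounds with (10) and $D_\tau\ge u$. We obtain a constant $K'$, independent of $u$, such that the event
$$\{\tau<\infty,\ Y_{T_\nu-}\ge-K'D_\tau,\ A_\nu\ge\delta D_\tau\}$$
has probability at least $p(u)/2$.

Conditionally on this event, $\xi_\nu+R_\nu$ is distributed as the sum of independent copies of $\xi$ and $R$. It therefore exceeds $(K'+1)/\delta$ with a fixed positive probability. In that case
$$R\ge Y_{T_\nu-}+A_\nu(\xi_\nu+R_\nu)>D_\tau\ge u.$$

**Step 2: $G\le C\Psi$.** Let $\varepsilon<1$. Suppose that
$$\sup_nA_n(1\vee\xi_n)>3u,\qquad\sup_tD_t\le\varepsilon u,\qquad|c|I\le u,\qquad R\le u.$$
Then $A_n\xi_n>3u$ for some $n$, and $Y_{T_n}\le u$ forces $\sum_{k<n}A_k|\xi_k|>u$. Consequently
$$\Gamma:=\sum_k\Big(1\wedge\frac{A_k|\xi_k|}u\Big)1\Big\{A_k\le\varepsilon u,\ \sup_{n>k}A_n\xi_n>u\Big\}\ge1.$$
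By independence and (11),
$$E\Gamma\le\int_{(0,\varepsilon u]}\ell(a/u)G(u/a)\,U(da)\le CL(\varepsilon)G(u).$$
Therefore
$$G(3u)\le\Psi(u)+p(\varepsilon u)+Cp(u)+CL(\varepsilon)G(u).$$
Fix $\varepsilon$ so small that the last term is at most $G(3u)/2$ for all $u$. Doubling and Step 1 give $G\le C\Psi$.

**Step 3: the explicit formula.** Lemmas 7(c) and 9(a) give
$$G(u)\asymp p(u)+EN(u),\qquad EN(u)=\int_{(0,u]}P(\xi>u/a)\,U(da).$$
By Lemma 9(b),
$$EN(u)\le C\sum_{k\ge0}p(ue^{-k})P(\xi>e^k)\le C\Lambda(u).$$
So $G\le C\Lambda$ holds under (A) alone.

If $EV_1<\infty$, the walk $V_{T_n}$ has finite positive mean. Its ascending ladder heights are then integrable, so its overshoots over positive levels form a tight family. Hence there is $b>1$ such that, from any starting point above any level $v$, the sequence $A_n$ visits $(v/b,v]$ with probability at least $1/2$. By Lemma 9(a), $U((v/b,v])\ge p(v)/C$ for all $v>0$. Thus
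$$EN(u)\ge\frac1C\sum_{k\ge0}p(ub^{-k})P(\xi>b^{k+1})\ge\frac1C\int_b^\infty p(u/v)P(\xi>v)\frac{dv}v .$$
The integral over $[1,b]$ is at most $Cp(u)$. So $\Lambda\le CG$. ∎

## 5. Proof of Theorem 2

Let $\rho_t=\min\{T_n:T_n>t\}-t$ be the time to the next claim. It is independent of $V$.

### 5.1 The occupation measure at high levels

**Lemma 10.** *Assume* (ii) *with $c\ne0$, or* (iii). *Then $\bar U$ is regularly varying with index $-\beta$. Let $\varphi(a,r)$ be bounded, measurable, continuous in $a$, and zero for $a$ outside a compact interval $[a_0,a_1]\subset(0,\infty)$. Then*
$$\frac1{\bar U(u)}\int_0^\infty E\varphi(D_t/u,\rho_t)\,dt\to\iint\varphi(a,r)\,m(da)\,\pi(dr).$$

*Proof.* **Exponential $T$.** If the rate is $\lambda$, then $U=\lambda W$ and $\rho_t$ has density $\lambda P(T>r)$. Apply (4).

**The case $H(\beta)=0$.** Here $ED_t^\beta=EM^\beta=1$. Fix $r$. The times $t$ lying in interarrival intervals longer than $r$ contribute at most $C\zeta(r)W([a_0u,\infty))\le C\zeta(r)\bar U(u)$ in absolute value. The other times contribute $\sum_{n\ge1}Ef_r(A_{n-1}/u)$, where
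$$f_r(a)=E\Big[1_{\{T\le r\}}\int_0^T\varphi(aD_t,T-t)\,dt\Big].$$
The function $f_r$ is bounded and continuous. Choose $\eta>0$ with $P(\inf_{[0,r]}D>\eta/a_0)\ge1/2$. For $t\le s\le r$, independence of increments gives $P(aD_t\ge a_0)\le2P(aD_s>\eta)$. Hence
$$|f_r(a)|\le2r\|\varphi\|_\infty P(aM>\eta).$$
By (4) and (5), the sum divided by $\bar U(u)$ tends to
$$\int f_r\,dm=E\Big[1_{\{T\le r\}}\int_0^T\!\!\int\varphi(a,T-t)\,m(da)\,dt\Big].$$
This equality uses the scaling of $m$ and $ED_t^\beta=1$. Now let $r\to\infty$.

**Case (iii).** Put $f(u)=P(D_1>u)$. We use the following theorem [22, Theorem B]. An infinitely divisible law is convolution equivalent with index $\beta$ if and only if the normalized right tail of its Lévy measure is. In that case its tail is asymptotic to the Lévy tail multiplied by its exponential moment of order $\beta$. Applied to each $-V_t$, this gives
$$P(D_t>u)\sim w(t)f(u),\qquad w(t)=te^{(t-1)H(\beta)}.$$

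We also need a Kesten-type bound. Let $s_n=\sup_{u\ge1}P(D_n>u)/f(u)$. We show that $\sum s_n<\infty$. For $K\ge1$,
$$E[f(u/D_1);D_1\le u/K]=P(D_2>u)-Ef\big(u/(D_1\wedge K)\big).$$
By Fatou's lemma, the upper limit of this quantity divided by $f(u)$ is at most $2e^{H(\beta)}-E(D_1\wedge K)^\beta$. Fix $K$ so large that this number is below some $\varrho<1$.

Put $q=\beta/2$, so that $H(q)<0$. For $u$ above some $u_0$ independent of $n$, Markov's inequality and Karamata's theorem give
$$\begin{aligned}P(D_{n+1}>u)&\le\varrho s_nf(u)+e^{nH(q)}E[(D_1/u)^q;D_1>u/K]\\&\le\big(\varrho s_n+Ce^{nH(q)}\big)f(u).\end{aligned}$$
For $1\le u\le u_0$, we have $P(D_{n+1}>u)\le e^{nH(q)}\le Ce^{nH(q)}f(u)$. Thus $s_{n+1}\le\varrho s_n+Ce^{nH(q)}$ and $s_1=1$, so $\sum s_n<\infty$.

For a fixed small $\eta>0$ we have $P(D_t>u)\le2P(D_{\lceil t\rceil}>\eta u)$. Hence $P(D_t>u)\le Cs_{\lceil t\rceil}f(u)$ for all $t>0$ and all large $u$. Dominated convergence gives $\bar U(u)\sim f(u)\sum_{n\ge1}Ew(T_n)$. It also gives the asserted limit, with the finite measure
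$$\pi(dr)=\frac{\int_0^\infty w(t)P(\rho_t\in dr)\,dt}{\sum_{n\ge1}Ew(T_n)}. \tag{12}$$
∎

### 5.2 A pathwise identity

Fix a test function $h$ and put $Z_t=\sup_{s\ge t}(Y_s-Y_t)$. Then $Z_0=R$, $Z_t\to0$ as $t\to\infty$, and
$$Z_{T_n}=A_nR_n,\qquad Z_{T_n-}=A_n(\xi_n+R_n)_+ .$$
Between claims, $Z$ is locally Lipschitz. Where $Z_t>0$, the function $t\mapsto\sup_{s\ge t}Y_s$ is locally constant, so $Z_t'=cD_t$ a.e. there. Following $h(Z_t/u)$ from $t=0$ to $t=\infty$ gives
$$h(R/u)=\sum_nh(A_n\xi_n/u)+\sum_n\Delta(A_n\xi_n/u,\ A_nR_n/u)-c\int_0^\infty h'(Z_t/u)\frac{D_t}u\,dt .$$

Given $D_t$ and $\rho_t=r$, the variable $Z_t/D_t$ is distributed as $R^{(r)}$. With $\xi$ and $R$ independent, define
$$g(a)=E\Delta(a\xi,aR),\qquad g^*(a)=E|\Delta(a\xi,aR)|,\qquad k(a,r)=aEh'(aR^{(r)})\ge0 .$$
Taking expectations, we obtain
$$Eh(R/u)=\Phi_h(u)+\int g(a/u)\,U(da)-c\,\mathcal P(u),\qquad\mathcal P(u)=\int_0^\infty Ek(D_t/u,\rho_t)\,dt. \tag{13}$$
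The estimates below show that all terms are absolutely convergent. If $c=0$, the term $\mathcal P$ is omitted throughout.

### 5.3 Error estimates

**The claim term.** By (6) and Lemma 9(c),
$$g^*(a)\le C\ell(a)G(1/a)+CE[1\wedge aR]\,P(a\xi>1/4).$$
Using (11) for the first summand, we get
$$\int_{(0,\varepsilon u]}g^*(a/u)\,U(da)\le C\big(L(\varepsilon)+E[1\wedge\varepsilon R]\big)F(u). \tag{14}$$
The coefficient tends to zero with $\varepsilon$. The integral over $(\varepsilon u,\infty)$ is at most $C\bar U(\varepsilon u)$.

**The premium term.** Choose continuous functions $\chi_\varepsilon$ with $1_{[\varepsilon,1/\varepsilon]}\le\chi_\varepsilon\le1_{[\varepsilon/2,2/\varepsilon]}$, increasing as $\varepsilon\downarrow0$. Let $\mathcal P_\varepsilon$ be $\mathcal P$ with $k(a,r)$ replaced by $\chi_\varepsilon(a)k(a,r)$.

Lemma 9(c) gives $k(a,r)\le CaG(1/a)$. By (11), the times with $D_t\le\varepsilon u$ contribute at most $C\varepsilon G(u)$ to $\mathcal P(u)$.

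For the times with $D_t>u/\varepsilon$, observe that on each interarrival interval
$$|c|\int_{T_{n-1}}^{T_n}h'(Z_t/u)\frac{D_t}u\,dt=\big|h(Z_{T_n-}/u)-h(Z_{T_{n-1}}/u)\big|\le1 .$$
The number of these intervals on which $D$ exceeds $v$ is at most
$$\sum_{j\ge0}1\Big\{\sup_{[j,j+1]}D>v\Big\}\big(1+\#\{n:T_n\in[j,j+1]\}\big).$$
By independence and Lemma 9(d), its expectation is at most $C\bar U(v)$. Together with the bound on $W$ in Lemma 9(d), this gives
$$0\le\mathcal P(u)-\mathcal P_\varepsilon(u)\le C\varepsilon F(u)+C\bar U(u/\varepsilon),\qquad\mathcal P_\varepsilon(u)\le C_\varepsilon\bar U(u). \tag{15}$$

### 5.4 Conclusion

If (i) holds, (14) and (15) show that the last two terms of (13) are $o(F)$. This is (8) with $\kappa=0$.

Suppose that (i) fails. Then $\bar U$ is regularly varying, and $F/\bar U$ is bounded along a sequence $u_j\to\infty$. By (14) and (15), both $\int g^*(a/u)U(da)$ and $\mathcal P(u)$ are $O(F(u))$. Apply (4) and Lemma 10 along $u_j$, and then let $\varepsilon\downarrow0$. Monotone convergence gives
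$$\int g^*\,dm<\infty,\qquad\iint k\,dm\,d\pi<\infty .$$
Now use (4), Lemma 10, (14) and (15), first letting $u\to\infty$ and then $\varepsilon\downarrow0$. This yields
$$\int g(a/u)\,U(da)-c\,\mathcal P(u)=\Big(\int g\,dm-c\iint k\,dm\,d\pi\Big)\bar U(u)+o(F(u)).$$
By Fubini's theorem and (7), the bracket equals $\kappa m(h)$, with $\kappa$ given by (1). So (8) holds in all cases, and Lemma 8 gives $\Psi\approx\Phi+\kappa\bar U$.

In a nondegenerate model, $\Psi\asymp F$ by Theorem 1 and (3). So Lemma 8 also gives $\Psi\sim\Phi+\kappa\bar U$ when $F$ is consistently varying.

It remains to verify the two criteria for consistent variation. Since $\bar U$ is regularly varying or $o(F)$, it suffices to bound $\Phi((1-\varepsilon)u)-\Phi(u)$. Fix $\eta>0$.

*Atomless $V_T$ and regularly varying $\bar U$.* Put $\omega_\varepsilon(v)=U(((1-\varepsilon)v,v])$. The measure $\sum_{n\ge0}P(A_n\in\cdot)$ is uniformly bounded on the intervals $(v,ev]$. Conditioning on the last step and using dominated convergence, we get
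$$\sup_v\omega_\varepsilon(v)\le C\sum_{j\in\mathbb Z}\ \sup_{x\in[e^j,e^{j+1}]}P\big((1-\varepsilon)x<M\le x\big)\to0\qquad(\varepsilon\downarrow0).$$
Choose $v_0$ such that $\omega_\varepsilon(v)\le\eta\bar U(v)$ for all $v\ge v_0$ and all sufficiently small $\varepsilon$. Since $\Phi(u)=E[\bar U(u/\xi);\xi>0]$, we have $P(\xi>u/v_0)\le\Phi(u)/\bar U(v_0)$. Therefore
$$\Phi((1-\varepsilon)u)-\Phi(u)\le\Big(\eta+\frac{\sup_v\omega_\varepsilon(v)}{\bar U(v_0)}\Big)\Phi(u).$$

*Consistently varying claim tail.* The difference equals $\int P(1-\varepsilon<a\xi/u\le1)\,U(da)$. For a suitable $v_0$ and all small $\varepsilon$, the part $a\le u/v_0$ is at most $\eta\Phi(u)$. In case (i), the remaining part is $o(F)$. Otherwise, by (4), its ratio to $\bar U(u)$ tends to $\int_{1/v_0}^\infty P(1-\varepsilon<a\xi\le1)\,m(da)$, which vanishes as $\varepsilon\downarrow0$.

Since $\eta$ is arbitrary, both criteria follow. ∎

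## 6. The corollaries and nondegeneracy

**Proof of Corollary 4.** Take $q'\in(\beta,q)$. Then $E\sup_tD_t^{q'}\ge\sup_ne^{nH(q')}=\infty$. Hence $p(v_0)\ge v_0^{-q}$ for some $v_0>1$. By Lemma 9(a), $p(v)\ge v^{-q}/C$ for $v\ge1$, and
$$p(u/v)\le p(u)/p(v)\le Cv^qp(u).$$
So $\Lambda\le C(1+E\xi_+^q)\,p$. Section 4 gives $p\le C\Psi\le C\Lambda$. ∎

**Proof of Corollary 5.** Under the law tilted by $M^\beta$, the walk $\log A_n$ is non-arithmetic with mean $H'(\beta-)ET\in(0,\infty)$. Let $\tilde U$ be its renewal measure, summed over $n\ge1$. Then
$$u^\beta\bar U(u)=\int_{y>\log u}e^{-\beta(y-\log u)}\,\tilde U(dy).$$
This expression is bounded on $(0,\infty)$. By the key renewal theorem it tends to $1/(\beta H'(\beta-)ET)$. So (ii) holds.

Since $\Phi(u)=E[\bar U(u/\xi);\xi>0]$, we obtain $\Phi/\bar U\to E\xi_+^\beta$. This follows from dominated convergence if the moment is finite, and from Fatou's lemma otherwise. Both assertions now follow from Theorem 2 and $\Psi\asymp F$. ∎

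**Proof of Proposition 6.** We have
$$Y_{T_1}=M(\xi_1-cB),\qquad B=\int_0^{T_1}e^{V_{T_1}-V_s}\,ds .$$
If $\xi$ is unbounded above, so is $Y_{T_1}$. In general it suffices to show $P(Y_{T_1}>0,\ M\ge1)>0$. Indeed, $P(Y_{T_1}>\eta,\ M\ge1)$ is then positive for some $\eta>0$, and $n$ independent repetitions give $Y_{T_n}>n\eta$.

We use standard facts on supports [21, §24]. If $V_1$ is unbounded below, so is every $V_s$ with $s>0$. Otherwise $V$ is a linear drift plus a driftless subordinator $J$, and $P(J_t<\eta)>0$ for all $t,\eta>0$.

*Suppose $V_1$ is unbounded below.* If $c<0$, choose $s>0$ with $P(T>2s)>0$. The integral $\int_s^{2s}D_t\,dt$ is $D_s$ times an independent positive variable. It is therefore unbounded, and so is $Y_{T_1-}$.

Now let $c\ge0$ and $P(\xi>0)>0$. Given $T_1=t$, time reversal shows that $(M,B)$ has the law of $(e^{-V_t},\int_0^te^{V_r}dr)$. For small $s\in(0,t)$ and large $K$, consider the events
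$$\Big\{\sup_{[0,s]}V\le1\Big\},\qquad\{V_s\le-2K\},\qquad\Big\{\sup_{r\in[s,t]}(V_r-V_s)\le K\Big\}.$$
Each has positive probability. The first two are decreasing in the increments of $V$. By Harris's inequality, applied on dyadic grids and passed to the limit, they are nonnegatively correlated. The third is independent of them.

So the intersection has positive probability. On it, $V_t<0$ and $\int_0^te^{V_r}dr\le es+te^{-K}$. This bound can be made arbitrarily small, which proves $P(Y_{T_1}>0,\ M\ge1)>0$.

*Suppose $V_t=J_t-bt$, in the non-life model.* By (A), $b>0$. We have $M=e^{bT_1-J_{T_1}}$ and
$$\frac{1-e^{-bT_1}}b\le B\le e^{J_{T_1}}\,\frac{1-e^{-bT_1}}b .$$
If the stated inequality holds, then $\xi_1>(c/b)(1-e^{-bT_1})$ with positive probability. Given such a pair $(T_1,\xi_1)$, a sufficiently small $J_{T_1}$ gives $Y_{T_1}>0$ and $M\ge1$.

If the inequality fails, all increments $Y_{T_n}-Y_{T_{n-1}}$ are nonpositive. Since $Y$ decreases between claims, $R=0$. ∎
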